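# A short proof that graphs of maximum degree four have strong chromatic index at most 21

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Santana and Yu proved that every multigraph of maximum degree four has a strong edge-colouring with 21 colours. We give a short, self-contained proof. A 4-regular graph of girth at least five is coloured by one run of the greedy algorithm, whose root is chosen using a minimal connected distance-two dominating set. Four-cycles are handled by one application of Hall's theorem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Two distinct edges *see* each other if they share an end, or if some edge joins an end of one to an end of the other. A *strong edge-colouring* gives different colours to edges that see each other. The least number of colours needed is the *strong chromatic index* $\chi'_s(G)$.

Erdős and Nešetřil [3] conjectured that $\chi'_s(G)\le \frac54\Delta^2$ for graphs of maximum degree $\Delta$. For $\Delta=4$ this would give 20, which a blow-up of $C_5$ attains. Horák [6] proved the bound 23 and Cranston [2] proved 22. The best known bound is the following.

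**Theorem** (Huang, Santana and Yu [8]). *Every graph $G$ of maximum degree at most four satisfies $\chi'_s(G)\le 21$.*

The proof in [8] is the only one I know of. It first excludes from a minimal counterexample small degrees, small edge-cuts, parallel edges, triangles, $K_{3,3}$, $K_{2,4}$, $K_{2,3}$, 4-cycles and 5-cycles. It then precolours some edges near an arbitrary vertex $x$ and tries to colour greedily towards $x$. The precoloured edges may cut off part of the graph. Most of the work goes into analysing the resulting partition $V(G)=L\cup M\cup R$ and gluing colourings of auxiliary graphs, case by case. The same scheme was used recently by Hu, Kong and Xue [7].

**What is new.** The contribution of this paper is a simpler proof of the full theorem. It has two new ingredients.

1. We choose $x$ so that the precoloured edges cannot obstruct the greedy algorithm (Section 3). No edge-cuts, vertex partition or gluing are needed, and 5-cycles need no separate treatment.
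2. A single count excludes all 4-cycles (Section 4), without first excluding $K_{3,3}$, $K_{2,4}$ or $K_{2,3}$.

**What is borrowed.** Greedy colouring towards a root is used by Andersen [1] and Cranston [2]. Precolouring edges at three of the four neighbours of the root comes from [8]. The easy Lemma 1, and the idea of giving equal colours to opposite edges leaving a 4-cycle, appear in [2] and [8]. Colouring pairs alike for as long as possible and then applying Hall's theorem follows the argument of Erdős, Rubin and Taylor [4] for the choosability of $K_{2,\dots,2}$.

The only result used without proof is Hall's theorem [5]: a finite family of finite sets has distinct representatives if every $r$ of the sets together contain at least $r$ elements, for all $r$.

## 2. Preliminaries

We use the colours $[21]=\{1,\dots,21\}$. An edge *meets* a set of vertices if it has an end in that set. Given a partial colouring, the *list* $L(e)$ of an uncoloured edge $e$ is the set of colours that appear on no edge seen by $e$.

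An edge sees at most $6+6\cdot3=24$ edges. Hence
$$\text{if $e$ sees at least $r$ uncoloured edges, then } |L(e)|\ge r-3. \tag{1}$$

Suppose that the theorem fails, and let $G$ be a counterexample with the fewest vertices. Then $G$ is connected. For every nonempty $W\subseteq V(G)$, the graph $G-W$ has a strong 21-edge-colouring. Since $G-W$ is an induced subgraph, this is a valid partial colouring of $G$.

**Lemma 1.** *$G$ is simple, 4-regular and triangle-free.*

*Proof.* Suppose that a vertex $v$ has at most three distinct neighbours, and colour $G-v$. An edge $vu$ sees at most 12 coloured edges at $u$ or at neighbours of $u$, and at most 6 more at the other neighbours of $v$. So its list has size at least 3. If $v$ has degree 4, then some neighbour is joined to $v$ by parallel edges and meets at most two coloured edges, so each list has size at least 4. In either case the edges at $v$ can be coloured greedily, a contradiction. Thus $G$ is simple and 4-regular.

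Now suppose that $C$ is a triangle, and colour $G-V(C)$. Each of the six edges leaving $C$ has a list of size at least $21-12-3=6$. Each of the three edges of $C$ has a list of size at least $21-4\cdot3=9$. Colouring these nine edges greedily, with the edges of $C$ last, gives a contradiction. ∎

## 3. Girth at least five

**Lemma 2.** *$G$ contains a 4-cycle.*

*Proof.* Suppose not. By Lemma 1, $G$ is 4-regular and has girth at least five. We colour $G$ directly.

**Choosing the root.** Let $S\subseteq V(G)$ be inclusion-minimal subject to two conditions: $G[S]$ is connected, and every vertex of $G$ is within distance 2 of $S$. Choose $a\in S$ such that $G[S\setminus\{a\}]$ is connected or empty. There is a vertex $x$ with
$$\operatorname{dist}(x,a)=2 \qquad\text{and}\qquad \operatorname{dist}(x,b)\ge3\ \text{ for all } b\in S\setminus\{a\}. \tag{2}$$
Indeed, if $S=\{a\}$, take any vertex at distance 2 from $a$. Otherwise minimality gives a vertex $x$ at distance at least 3 from $S\setminus\{a\}$. This vertex must be within distance 2 of $a$, and it cannot be closer because $a$ has a neighbour in $S$.

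Let $y$ be the common neighbour of $a$ and $x$, and let $u,v,w$ be the other neighbours of $x$. The set $T=S\cup\{x,y\}$ induces a connected subgraph and contains none of $u,v,w$. Moreover,
$$\text{none of $u,v,w$ has a neighbour in } S\cup\{y\}. \tag{3}$$
A neighbour in $S\setminus\{a\}$ would contradict (2), and an edge to $a$ or $y$ would close a 4-cycle or a triangle.

**Precolouring.** Let $F$ consist of the nine edges at $u,v,w$ other than $xu,xv,xw$. By (3), no edge of $F$ meets $T$.

By the girth condition, edges $uu',vv'\in F$ see each other only if $u'$ and $v'$ are adjacent, and $u'$ is adjacent to at most one neighbour of $v$. The same holds for any two of $u,v,w$. So each edge of $F$ sees at most $2+1+1=4$ other edges of $F$. Colour $F$ greedily using at most **five** colours.

**Colouring the rest.** Order the vertices as follows. First comes $x$. Next come the other vertices of $T$, each adjacent to an earlier one. Then come the vertices at distance 1 from $T$, and finally those at distance 2 from $T$.

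Colour the edges outside $F$ greedily, in decreasing order of their earlier end, breaking ties arbitrarily. Consider the moment when we reach an edge $st$ with earlier end $s$. Every edge outside $F$ that has an end before $s$ is still uncoloured. We check that $st$ has an available colour.

* *Suppose that $s=x$.* Then $st$ sees all nine edges of $F$, which carry at most five colours, and at most 15 other edges. So at most 20 colours are forbidden.

* *Suppose that $s\ne x$ and $\operatorname{dist}(s,T)\le1$.* Then $s$ has an earlier neighbour $z\in T$. The four edges at $z$ lie outside $F$, so they are uncoloured. The edge $st$ sees all four, and (1) applies.

* *Suppose that $\operatorname{dist}(s,T)=2$.* Then also $\operatorname{dist}(t,T)=2$. By the choice of $S$ there are paths $ss's''$ and $tt't''$ with $s'',t''\in S$. As $G$ has no triangle, $s'\neq t'$, so $st$ sees the four distinct edges $ss'$, $s's''$, $tt'$, $t't''$. None of them meets $\{u,v,w\}$: the vertices $s,t$ are not adjacent to $x$, the vertices $s',t'$ are excluded by (3), and $s'',t''\in S$. So these edges lie outside $F$. They are uncoloured because $s'$ and $t'$ precede $s$, and (1) applies.

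Thus $G$ has a strong 21-edge-colouring, a contradiction. ∎

## 4. Four-cycles

**Lemma 3.** *$G$ contains no 4-cycle.*

*Proof.* Let $C=u_1u_2u_3u_4$ be a 4-cycle, with indices modulo 4. By Lemma 1, each $u_i$ has a set $X_i$ of exactly two neighbours outside $C$. Call the eight edges leaving $C$ *spokes*. Any two of the twelve edges meeting $C$ see each other, except for the *free pairs*. These are the pairs of spokes $\{u_is,\,u_{i+2}t\}$ with
$$s\in X_i\setminus X_{i+2},\qquad t\in X_{i+2}\setminus X_i,\qquad st\notin E(G).$$

For $i=1,2$, let $c_i=|X_i\cap X_{i+2}|$. Choose a largest family of disjoint free pairs among the spokes at $u_i$ and $u_{i+2}$, and let $m_i$ be its size. Put $c=c_1+c_2$ and $m=m_1+m_2$. We may assume that
$$c_i+m_i\ge1\qquad(i=1,2). \tag{4}$$
For if $c_i=m_i=0$, then $X_i\cup X_{i+2}$ spans a 4-cycle. Both pairs of opposite vertices of that cycle have a common neighbour outside it, namely $u_i$ or $u_{i+2}$, so we may use that cycle as $C$.

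Colour $G-V(C)$. All lists below refer to this fixed colouring. By (1), every spoke has a list of size at least 6, and of size at least 8 if it lies in no free pair. Let $A_i$ be the set of colours on the edges of $G-V(C)$ that meet $X_i$. A vertex of $X_i$ meets at most three such edges, and at most two if it also lies in $X_{i+2}$. Therefore
$$|A_1|,|A_3|\le 6-c_1,\qquad |A_2|,|A_4|\le 6-c_2,\qquad L(u_iu_{i+1})=[21]\setminus(A_i\cup A_{i+1}). \tag{5}$$
In particular, each edge of $C$ has a list of size at least $9+c$.

**Applying Hall's theorem.** As long as the two lists of some uncoloured chosen pair share a colour not yet used on a spoke, give that colour to both edges of the pair. Suppose that this colours $k$ pairs, using a set $K$ of $k$ colours.

Since $G$ is a counterexample, the remaining $12-2k$ edges cannot be given distinct colours from the sets $L(e)\setminus K$. By Hall's theorem, some nonempty set $Z$ of these edges satisfies $|L(Z)\setminus K|<|Z|$, where $L(Z)=\bigcup_{e\in Z}L(e)$.

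The set $Z$ contains no chosen pair $\{e,f\}$. Otherwise $L(e)\setminus K$ and $L(f)\setminus K$ would be disjoint and would together contain at least $2(6-k)\ge|Z|$ colours. So $Z$ contains at most $(8-2k)-(m-k)$ spokes. If $Z$ contains exactly $j$ edges of $C$, then
$$6\le |L(Z)|<|Z|+k\le 8-m+j. \tag{6}$$

Suppose that $j=0$. Then (6) gives $m\le1$, so we may assume $m_1=0$. The spokes at $u_1$ and $u_3$ then have lists of size at least 8, so by (6) none of them is in $Z$. Hence $Z$ and the $k$ coloured pairs lie among the other four spokes. This gives $|Z|+k\le4$, contradicting (6).

So $j\ge1$, and (4), (5) and (6) give
$$9+c\ \le\ |L(Z)|\ \le\ 7-m+j\ \le\ 11-m\ \le\ 9+c .$$

**The equality case.** Equality holds throughout. Thus $j=4$, $c_1+m_1=1$, and all four edges of $C$ have the same list, of size exactly $9+c$. By (5), $A_2$ is disjoint from both $A_1$ and $A_3$, and $A_1\cup A_2=A_3\cup A_2$. We conclude that
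$$A_1=A_3\qquad\text{and}\qquad |A_1|=6-c_1. \tag{7}$$

After exchanging $u_1$ and $u_3$ if necessary, some $s\in X_1\setminus X_3$ is adjacent to every vertex of $X_3\setminus X_1$. This is immediate if $(c_1,m_1)=(1,0)$. If $(c_1,m_1)=(0,1)$, then no two non-edges between $X_1$ and $X_3$ are disjoint, so they all contain a common vertex. We may assume that this vertex lies in $X_1$, and we take $s$ to be the other vertex of $X_1$.

Since $|A_1|=6-c_1$, the edges of $G-V(C)$ meeting $X_1$ have distinct colours, and three of them are at $s$. As $|X_3|=2$, one of these three, say $f$, does not meet $X_3$. The colour of $f$ appears on no edge of $G-V(C)$ meeting $X_3\cap X_1$, by the distinctness just noted. It appears on no edge meeting $X_3\setminus X_1$, because $f$ sees all such edges. So this colour lies in $A_1\setminus A_3$, contradicting (7). ∎

Lemmas 2 and 3 contradict each other. Hence there is no counterexample, and the theorem is proved. ∎

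## 5. A remark on larger degrees

This section is not needed for the theorem. Zang [9] proved that $\Delta$-regular graphs of girth at least five, with $\Delta\ge 3$, satisfy $\chi'_s\le2\Delta^2-3\Delta+2$. For every $\Delta\ge4$, the proof of Lemma 2 improves this to $2\Delta^2-3\Delta+1$.

An edge sees at most $2\Delta(\Delta-1)$ others, so it suffices to save $\Delta$ colours at each greedy step. The set $F$ now has $(\Delta-1)^2$ edges, each seeing at most $2\Delta-4$ others in $F$, so it can be coloured with $2\Delta-3$ colours. The three cases become:

* An edge at $x$ saves at least $(\Delta-1)^2-(2\Delta-3)=(\Delta-2)^2\ge\Delta$ colours.
* In the second case, all $\Delta$ edges at $z$ are uncoloured.
* In the third case, the absence of 4-cycles implies that $s'$ and $t'$ are nonadjacent and that each meets at most one edge of $F$. So $st$ sees at least $2\Delta-2\ge\Delta$ uncoloured edges.
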